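# Warped cones without straightening

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sawicki and Wu proved two converses to theorems of Roe. A free action whose warped cone has property A is amenable, and the warped cone of a free linearisable action of an a-T-menable group admits a fibred coarse embedding into Hilbert space. Their proofs rest on the geometry of an auxiliary covering space. We give short, self-contained proofs of both theorems, including the Banach space version of the second, that use no covering space.

## 1. Introduction

### Definitions

Let $\Gamma$ be a group with a finite symmetric generating set $S$ and word length $|\cdot|$. Let it act by homeomorphisms on a compact metric space $(Y,d_Y)$ of diameter $D>0$. The cone $X=(0,\infty)\times Y$ has the metric
$$d\big((r,y),(r',y')\big)=D|r-r'|+\min(r,r')\,d_Y(y,y')$$
and the action $g(r,y)=(r,gy)$. We call $r$ the *height* of $(r,y)$.

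Roe's *warped cone* $\mathcal O_\Gamma Y$ is $X$ with the largest metric $d_\Gamma$ such that
$$d_\Gamma\le d,\qquad d_\Gamma(x,sx)\le 1\quad(x\in X,\ s\in S).\tag{1}$$
If $Y$ lies in a sphere, one may start from the Euclidean cone metric instead. This changes $d_\Gamma$ only up to bi-Lipschitz equivalence, which affects none of the properties below. We write $B(x,n)$ for a closed ball.

A metric space has **property A** if for all $R,\varepsilon>0$ there are $N>0$ and probability measures $\mu_x$ concentrated on $B(x,N)$ such that $\|\mu_x-\mu_z\|_1\le\varepsilon$ whenever $z\in B(x,R)$. The measures may be discrete or Borel, and no regularity in $x$ is assumed.

The action is **amenable** if for every $\varepsilon>0$ there is a continuous map $Y\ni y\mapsto C^y\in\operatorname{Prob}(\Gamma)\subset\ell^1(\Gamma)$ with
$$\sum_{g\in\Gamma}|C^{sy}(g)-C^y(gs)|\le\varepsilon\qquad(y\in Y,\ s\in S).\tag{2}$$
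By the triangle inequality, (2) then holds for every $\gamma\in\Gamma$ in place of $s$, with bound $|\gamma|\varepsilon$.

The action is **linearisable** in a Banach space $E_1$ if there is a bi-Lipschitz embedding $\iota\colon Y\to E_1$ that is equivariant for a linear isometric representation of $\Gamma$.

An affine isometric action of $\Gamma$ on a Banach space is **proper** if $\|g\cdot0\|\to\infty$ as $|g|\to\infty$. The group is **a-T-menable** if it has such an action on a Hilbert space.

A **fibred coarse embedding** [1] of a metric space $(X,\delta)$ into a Banach space $E$ is a section of a field of copies of $E$, together with suitable local trivialisations. We need only the constant field. In that case the required data are:

- a map $f\colon X\to E$;
- non-decreasing unbounded functions $\rho_\pm\colon[0,\infty)\to[0,\infty)$;
- for each $n\in\mathbb N$, a bounded set $K_n\subset X$ and bijective affine isometries $t_x(z)$ of $E$, defined for $x\notin K_n$ and $z\in B(x,n)$.

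They must satisfy the following for all $x,x'\notin K_n$.

**(F1)** For all $z,w\in B(x,n)$,
$$\rho_-(\delta(z,w))\le\|t_x(z)f(z)-t_x(w)f(w)\|\le\rho_+(\delta(z,w)).$$

**(F2)** The isometry $t_x(z)t_{x'}(z)^{-1}$ does not depend on $z\in B(x,n)\cap B(x',n)$.

### The theorems

The main results of Sawicki and Wu [7, Theorems 4.2 and 3.2, Corollary 3.15] are the following.

**Theorem A.** *If the action is free and $\mathcal O_\Gamma Y$ has property A, then the action is amenable.*

**Theorem B.** *Suppose that the action is free and linearisable in a Banach space $E_1$, and that $\Gamma$ has a proper affine isometric action on a Banach space $E_2$. Then $\mathcal O_\Gamma Y$ admits a fibred coarse embedding into $\mathbb R\oplus E_1\oplus E_2$.*

*In particular, if $\Gamma$ is a-T-menable and the action is free and linearisable in a Hilbert space, then $\mathcal O_\Gamma Y$ admits a fibred coarse embedding into a Hilbert space.*

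Direct sums carry the $\ell^p$-sum norm for any fixed $p\in[1,\infty]$. For the Hilbert case take $p=2$.

### Previous proofs

Roe [5] considered a dense subgroup acting on a compact Lie group. He showed that the subgroup is amenable if the warped cone has property A, and a-T-menable if the warped cone embeds coarsely into Hilbert space. Sawicki [6] extended this to essentially free actions with an invariant probability measure. Wang and Wang [8] gave a different proof of an $\ell^p$ variant of Theorem B, for actions with a dense free orbit; see the account in [4, §1].

The only proofs of Theorems A and B in full generality that I know are those of [7]. They "straighten" the cone by putting a twisted metric on $\Gamma\times X$. They identify $d_\Gamma$ with its quotient metric (Proposition 3.7), and enclose its balls in "twisted cuboids" on which the quotient map is injective (Lemmas 3.11 and 3.12).

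For Theorem A, the measures given by property A are then made continuous, retracted to one level of the cone, and divided among the sheets of a cuboid. For Theorem B, the quotient map is shown to be asymptotically faithful (Proposition 3.10), and a version of the descent theorem of Chen, Wang and Yu [1, Theorem 2.2] is quoted.

### What is new

The statements are unchanged, and the contribution is the two proofs. They use no twisted metric, cuboids, retraction, asymptotic faithfulness or descent theorem, and they quote no result about warped cones.

- **Theorem A needs no description of warped balls.** It suffices to know that, high in the cone, the group elements of one fixed length $m$ move every point far. A function with small support, read along an orbit from a point where it is positive, then vanishes on the sphere of radius $m$ in $\Gamma$. Truncating at that sphere causes no error in equivariance, and normalising gives an explicit formula for $C^y$.

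- **Theorem B follows from one triangle inequality.** For each pair $x,z$ we choose a group element that carries $z$ towards $x$ at least cost. High in the cone these elements satisfy a cocycle identity, so they can themselves serve as the trivialisations.

Several ingredients are known, and are reproved below. The chain formula for $d_\Gamma$ is Roe's [5, Proposition 1.6]. The lemma in §2 is a uniform version of [6, Remark 3.1], used for another purpose in [7, Proposition 5.1]. Formula (8) is the warped metric of an isometric action [6, Proposition 2.1]. The target space in Theorem B is that of [7], and using group elements as transition maps goes back to [1]. Deducing amenability from almost invariant partitions of unity is in the spirit of Guentner, Willett and Yu [2, §7], [3, Appendix A].

## 2. Proof of Theorem A

**Lemma.** *Suppose the action is free, and let $g\in\Gamma$. Then $d_\Gamma(x,gx)=|g|$ for all $x$ of sufficiently large height.*

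*Proof.* A *chain* from $x$ to $z$ is a sequence
$$x=a_0,\ b_0,\ a_1,\ b_1,\ \dots,\ a_k,\ b_k=z,\qquad a_i=s_ib_{i-1},\quad s_i\in S.$$
Its *cost* is $k+\sum_i d(a_i,b_i)$. By (1), the infimum of the costs is at least $d_\Gamma(x,z)$. Reversing and concatenating chains shows that this infimum is a metric. It satisfies (1), so it equals $d_\Gamma$.

Clearly $d_\Gamma(x,gx)\le|g|$. If the lemma fails, there is a sequence of points $x$ with heights tending to infinity, each joined to $gx$ by a chain of cost less than $|g|$. Pass to a subsequence in which all the chains use the same generators $s_1,\dots,s_k$, where $k<|g|$, and the $Y$-coordinate of each $a_i$ converges to some $y_i$.

The height varies by at most $|g|/D$ along a chain, so the heights of all $a_i$ and $b_i$ tend to infinity. Since $d(a_i,b_i)<|g|$, the $Y$-coordinate of $b_i$ also converges to $y_i$. By continuity, $y_i=s_iy_{i-1}$ and $y_k=gy_0$. Freeness gives $g=s_k\cdots s_1$, contradicting $k<|g|$. ∎

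Now fix $\varepsilon>0$. Take $N$ and $(\mu_x)$ from property A with $R=3$, and fix an integer $m>2N+2$. By the lemma there is a level $\{r\}\times Y$, which we identify with $Y$, on which
$$d_\Gamma(y,gy)=m\qquad(y\in Y,\ |g|=m).\tag{3}$$

**Step 1: a partition of unity.** By compactness there are finitely many points $y_j\in Y$ and a continuous partition of unity $(\theta_j)$ on $Y$ such that $\theta_j(y)>0$ implies $d_\Gamma(y,y_j)\le d(y,y_j)<1$. Let $(Z_i)$ be the finite partition of $X$ generated by the warped balls $B(y_j,N)$. Then
$$\varphi_i(y)=\sum_j\theta_j(y)\,\mu_{y_j}(Z_i)$$
defines a finite continuous partition of unity on $Y$. For $s\in S$,
$$\sum_i|\varphi_i(sy)-\varphi_i(y)|\le\sum_{j,k}\theta_j(sy)\,\theta_k(y)\,\|\mu_{y_j}-\mu_{y_k}\|_1\le\varepsilon,\tag{4}$$
because $d_\Gamma(y_j,y_k)\le3$ in every non-zero term.

If $\varphi_i(y)>0$, then $Z_i$ meets, and hence lies in, a ball $B(y_j,N)$ with $\theta_j(y)>0$. Thus $\emptyset\ne Z_i\subset B(y,N+1)$. Any two points where $\varphi_i$ is positive are therefore at distance at most $2N+2<m$. By (3),
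$$\varphi_i(y)>0\ \text{ and }\ |g|=m\quad\Longrightarrow\quad\varphi_i(gy)=0.\tag{5}$$

**Step 2: normalising along orbits.** When $\varphi_i(y)>0$, define $P_i^y\in\operatorname{Prob}(\Gamma)$ by
$$P_i^y(g)=\frac{\varphi_i(gy)\,\mathbf 1_{|g|<m}}{\sum_{|h|<m}\varphi_i(hy)}.$$
When $\varphi_i(y)=0$, put $P_i^y=0$. Set
$$C^y=\sum_i\varphi_i(y)\,P_i^y\in\operatorname{Prob}(\Gamma).$$
The $i$-th summand is continuous on the open set $\{\varphi_i>0\}$ and has norm $\varphi_i(y)$ everywhere. Hence it is continuous on $Y$.

Suppose that $\varphi_i(y)$ and $\varphi_i(sy)$ are both positive. We claim that
$$P_i^{sy}(g)=P_i^y(gs)\qquad(g\in\Gamma).\tag{6}$$
The two numerators are $\varphi_i(gsy)\mathbf 1_{|g|<m}$ and $\varphi_i(gsy)\mathbf 1_{|gs|<m}$. The indicators can differ only if $|g|=m$ or $|gs|=m$. In those cases $\varphi_i(gsy)=0$ by (5), applied at $sy$ or at $y$ respectively. So the numerators agree for all $g$. Summing over $g$ shows that the denominators agree too, which proves (6).

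It follows that
$$\sum_g\big|\varphi_i(sy)P_i^{sy}(g)-\varphi_i(y)P_i^y(gs)\big|=|\varphi_i(sy)-\varphi_i(y)|.$$
This identity also holds, trivially, when $\varphi_i(y)$ or $\varphi_i(sy)$ is zero. Summing over $i$ and using (4) gives (2). ∎

## 3. Proof of Theorem B

**Step 1: a formula for the metric.** Let $\Gamma$ act on $V=\mathbb R\oplus E_1$, trivially on $\mathbb R$. The map $(r,y)\mapsto(r,r\iota(y))$ from $(X,d)$ to $V$ is equivariant. It is also bi-Lipschitz. Indeed, for $r\le r'$,
$$\Big|\,\|r\iota(y)-r'\iota(y')\|-r\|\iota(y)-\iota(y')\|\,\Big|\le(r'-r)\max_Y\|\iota\|,$$
and both metrics dominate a fixed multiple of $r'-r$. Identify $X$ with its image, and choose $L\ge1$ with
$$L^{-1}d(x,z)\le\|x-z\|\le L\,d(x,z).$$

Put $\ell(x,g,z)=|g|+\|x-gz\|$. Since $\Gamma$ acts isometrically on $V$,
$$\ell(z,g^{-1},x)=\ell(x,g,z),\qquad \ell(x,gh,w)\le\ell(x,g,z)+\ell(z,h,w).\tag{7}$$
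Balls in $\Gamma$ are finite, so for each pair $x,z$ we can choose an element $g_{xz}$ attaining the minimum
$$\delta(x,z)=\min_{g\in\Gamma}\ell(x,g,z).\tag{8}$$
This minimum is zero exactly when $x=z$, so $\delta$ is a metric by (7).

The metric $\delta/L$ satisfies (1), so $\delta\le Ld_\Gamma$ by maximality. Conversely,
$$d_\Gamma(x,z)\le d(x,g_{xz}z)+|g_{xz}|\le L\,\delta(x,z).$$
It therefore suffices to construct a fibred coarse embedding of $(X,\delta)$. From now on, balls refer to $\delta$.

**Step 2: the cocycle identity.** Fix $n$. For $k\ne e$ and $x=(r,y)$ we have $\|x-kx\|=r\|\iota(y)-\iota(ky)\|$. By freeness and compactness, the last factor has a positive minimum on $Y$. Only finitely many $k$ have $|k|\le8n$. Hence there is a bounded set $K_n=(0,r_n]\times Y$ such that
$$\ell(x,k,x)>8n\qquad(x\notin K_n,\ k\ne e).$$

Let $x\notin K_n$ and $z,w\in B(x,2n)$. By (7), the element $k=g_{xz}\,g_{zw}\,g_{xw}^{-1}$ satisfies
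$$\ell(x,k,x)\le\delta(x,z)+\delta(z,w)+\delta(x,w)\le8n.$$
So $k=e$, that is,
$$g_{xz}\,g_{zw}=g_{xw}\qquad\big(x\notin K_n,\ z,w\in B(x,2n)\big).\tag{9}$$

**Step 3: the embedding.** Let $\Gamma$ act diagonally on $E=V\oplus E_2$, and write $b(g)=g\cdot0\in E_2$. Define
$$f(z)=(z,0),\qquad t_x(z)=\text{the action of }g_{xz}\text{ on }E.$$

For (F2), let $z\in B(x,n)\cap B(x',n)$. Then $x',z\in B(x,2n)$, so (9) gives $g_{xz}\,g_{x'z}^{-1}=g_{xx'}$. This does not depend on $z$.

For (F1), let $z,w\in B(x,n)$ and write $g=g_{zw}$. By (9),
$$\|t_x(z)f(z)-t_x(w)f(w)\|=\|f(z)-gf(w)\|=\big\|\big(z-gw,\,-b(g)\big)\big\|.$$
This norm lies between the maximum and the sum of $\|z-gw\|$ and $\|b(g)\|$. By the choice of $g$, the distance $u=\delta(z,w)$ equals $\|z-gw\|+|g|$. Both summands are at most $u$, and one of them is at least $u/2$. So (F1) holds with
$$\rho_-(u)=\min\Big\{\frac u2,\ \inf_{|h|\ge u/2}\|b(h)\|\Big\},\qquad \rho_+(u)=u+\max_{|h|\le u}\|b(h)\|,$$
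where $\inf\emptyset=\infty$. These functions are non-decreasing and independent of $n$. Clearly $\rho_+$ is unbounded, and $\rho_-$ is unbounded because the action on $E_2$ is proper. ∎
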